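\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

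\begin{document}

\title{Nonholonomic Dynamics: a Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonholonomic mechanics, quasi-Lie algebroids, modular class, Hamiltonization, return maps, strange attractors.}
\subjclass[2020]{70F25, 37J60, 53D17, 70G45, 37D45}

\begin{abstract}
We determine which dynamics a completely nonholonomic system, or a reduced Chaplygin system, can exhibit when its constraints and kinetic energy are fixed and only the potential varies. If the configuration manifold has dimension at least three, there are exactly three possibilities: the return maps on an energy level approximate all symplectic, all volume-preserving, or all orientation-preserving embeddings of a ball. The first case occurs only when Chaplygin's reducing multiplier exists locally, and the other two are distinguished by the modular class of the nonholonomic algebroid. We deduce a converse to Chaplygin's theorem and a criterion for the existence of hyperbolic strange attractors. We also show that every quasi-Lie algebroid is a nonholonomic restriction of a Lie algebroid.
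\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mechanical system with linear nonholonomic constraints conserves energy, but its equations are generated by a bracket which fails the Jacobi identity \cite{SM}. Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego \cite{GLMM} (see also \cite{LMM}) showed that these equations are the unconstrained Euler--Lagrange equations of a \textit{quasi-Lie algebroid} structure on the constraint bundle $D$. This structure depends on the constraints and the kinetic energy, but not on the potential. It takes the place that the symplectic form has in ordinary mechanics. We know what the symplectic form imposes on the motion: return maps are symplectic. The question of what remains of this under nonholonomic constraints lies behind the work on Hamiltonization, on invariant measures and on geometric integrators (see, for instance, \cite{BM,GM,MP}).

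Particular invariants are well understood. The free motion preserves a smooth volume if and only if the \textit{modular class} of the algebroid vanishes \cite{FGM,Gr}. Garc\'{\i}a-Naranjo and Marrero \cite{GM} characterized the Chaplygin systems whose almost symplectic form is conformally closed. Obstructions to Hamiltonization near invariant sets were studied in \cite{BBM}. Borisov and Mamaev \cite{BM} arranged the classical rolling problems in a hierarchy according to their invariants, and strange attractors have been found numerically in some of them \cite{BKS}. These results leave open whether other structures are preserved, and what the dynamics can be when the known invariants are absent.

We answer both questions at the level of return maps, for all completely nonholonomic systems and all reduced Chaplygin systems on manifolds of dimension at least three. We keep the constraints and the kinetic energy and change the potential by a uniformly small amount. According to Theorem \ref{main}, the return maps then approximate, with any number of derivatives, every map in one of three classes:
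\[
\begin{array}{lcl}
\text{local Chaplygin multiplier}&\longrightarrow&\text{symplectic maps},\\
\text{no multiplier, locally unimodular}&\longrightarrow&\text{volume-preserving maps},\\
\text{not locally unimodular}&\longrightarrow&\text{orientation-preserving maps}.
\end{array}
\]
These are first return maps to sections of codimension one in the energy level, so no variables are added or discarded. An unreduced nonholonomic system is never in the first case. For such a system, volume is thus the only structure on the sections that can be preserved for all potentials.

Approximation theorems of this kind go back to Turaev \cite{Tu}. They are known for steady Euler flows \cite{BFP}, for restricted many-body problems \cite{GaM}, and for mechanical Hamiltonians with time-dependent potentials \cite{KPS}. Our first case is an autonomous relative of the last result; the main contribution lies in the other two cases and in the classification. The use of the potential as a control along an orbit is familiar from Franks' lemma \cite{LRR}. We also use the enlargement technique of Jurdjevic and Kupka \cite{JK}, the decomposition into shears of Anders\'en and Lempert \cite{An,AL}, and McLaughlin's theorem on transvections \cite{McL}.

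Section 2 recalls the algebroid formalism and solves the problem, posed in \cite{GLMM}, of characterizing the quasi-Lie algebroids that come from nonholonomic constraints. The trichotomy is stated in Section 3. Section 4 contains a controllability theorem for linear groups, which is applied in Section 5 to the motion near a closed curve. The proof is completed in Section 6. We draw the consequences for Hamiltonization and attractors in Section 7, and close with the Chaplygin sleigh and the snakeboard.

\section{Mechanics on quasi-Lie algebroids}

All objects are smooth and all metrics are positive definite. A \textit{quasi-Lie algebroid} is a vector bundle $D\to M$ with an anchor $\rho:D\to TM$ and a skew-symmetric bilinear bracket of sections such that
\[
[X,fY]_D=f[X,Y]_D+\rho(X)(f)Y .
\]
If $D$ is a subbundle of a Lie algebroid $E$ and $P:E\to D$ is a projection, then $[X,Y]_D=P[X,Y]_E$, with the restricted anchor, is such a structure. It is called the \textit{nonholonomic restriction} of $E$ along $P$.

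Suppose that $E$ carries a Lagrangian $\frac12\la v,v\ra-V$ and that $P$ is orthogonal. By \cite[Theorem 5.1]{GLMM}, the nonholonomic equations are the Euler--Lagrange equations of $D$. In an orthonormal basis with $[e_a,e_b]_D=\mathcal C^c_{ab}e_c$ and $\rho(e_a)=\rho^i_a\partial_{q^i}$, they read
\begin{equation}\label{EL}
\dot q^i=\rho^i_ay^a,\qquad
\dot y^b=\mathcal C^c_{ab}y^ay^c-\rho^i_b\frac{\partial V}{\partial q^i},
\end{equation}
with summation over repeated indices. On any quasi-Lie algebroid with a metric, Koszul's formula defines a unique metric $D$-connection $\nabla$ with $\nabla_XY-\nabla_YX=[X,Y]_D$. Equations \eqref{EL} become $\nabla_vv=-\grad V$, where $\la\grad V,X\ra=\rho(X)(V)$.

In \cite[Section 4]{GLMM} it is asked which quasi-Lie algebroids are nonholonomic restrictions of Lie algebroids, and it is shown that those with zero anchor are. In fact there is no obstruction.

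\begin{theorem}\label{real}
Let $D\to M$ be a quasi-Lie algebroid of rank $r$ with a metric. There are a principal $O(r+1)$-bundle $Q\to M$, a metric on the Lie algebroid $E=TQ/O(r+1)$ and an isometric embedding $D\subset E$ such that $D$ is the nonholonomic restriction of $E$ along the orthogonal projection.
\end{theorem}

\begin{proof}
Let $Q$ be the orthonormal frame bundle of $\R e\oplus D$, where $e$ is a unit section orthogonal to $D$. Sections of $E$ are the metric derivations of this vector bundle, with the commutator as bracket. For a section $X$ of $D$, define a metric derivation $\delta_X$ with anchor $\rho(X)$ by
\[
\delta_Xe=X,\qquad \delta_XY=\nabla_XY-\la X,Y\ra e .
\]
Both $X\mapsto\delta_X$ and $P(\delta)=\delta e\in D$ are bundle maps, and $P(\delta_X)=X$. Moreover,
\[
P[\delta_X,\delta_Y]=\delta_XY-\delta_YX=\nabla_XY-\nabla_YX=[X,Y]_D .
\]
It remains to extend the metric so that $\ker P$ is orthogonal to $D$.
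\end{proof}

Thus every system \eqref{EL} is the reduction of a classical nonholonomic system by a compact group. This corrects \cite[Example 4.2]{GLMM}, which proposes an obstruction. The argument there assumes that the anchor of $E$ vanishes on $(1-P)[X,Y]_E$, and this need not be so.

\section{Three types of nonholonomic systems}

From now on, $M$ is connected, of dimension $n\ge3$, and $D$ is a quasi-Lie algebroid of rank $r$ with a fixed metric. We assume that the anchor is injective and that its image is bracket generating, and we regard $D$ as a distribution on $M$. In particular, $r\ge2$.

This covers two classical situations. For $D\ne TM$ we have the completely nonholonomic systems. For $D=TM$ we have the reduced Chaplygin systems, including the unconstrained ones. Any non-integrable constraint also leads to this setting, on a generic local leaf of its Lie closure in the region where it is not involutive. We do not treat reduced systems whose anchor has a kernel.

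Fix an energy $h$. For a potential $V<h$, put $\sigma=\frac12\log(2(h-V))$. Writing $v=e^\sigma T$, we identify the energy level with the unit sphere bundle $S$ of $D$. With arc length as parameter, the equations of motion are
\begin{equation}\label{JM}
\nabla_TT=\grad\sigma-\la\grad\sigma,T\ra T .
\end{equation}
Let $Z_\sigma$ be the corresponding vector field on $S$. Its transverse sections have dimension
\[
d=n+r-2\ge3 .
\]

A positive density $\mu$ on $M$ defines the \textit{modular form} $\theta$ \cite{Gr}, the section of $D^*$ given by
\[
\theta(e_a)=\dv_\mu e_a+\sum_b\mathcal C^b_{ab}.
\]
Let $\nu$ be the product of $\mu$ and the round density on the fibres of $S$. By \eqref{EL}, $\dv_\nu Z_0=\theta(T)$. The right-hand side of \eqref{JM} has divergence $-(r-1)\la\grad\sigma,T\ra$ on the unit sphere. Therefore
\begin{equation}\label{div}
\dv_{\nu_\sigma}Z_\sigma=\theta(T),\qquad \nu_\sigma=e^{(r-1)\sigma}\nu .
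\end{equation}
We call $D$ \textit{locally unimodular} if $\theta$ is the restriction of a closed one-form on $M$, and \textit{unimodular} if that form is exact. The closed extension is unique because $D$ is bracket generating. Neither property depends on $\mu$.

If $D=TM$, we can compare $\nabla$ with the Levi-Civita connection $\nabla^0$ of the metric. The tensor $F(T)=\nabla^0_TT-\nabla_TT$ is the gyroscopic force. It is a vector field on each unit sphere, and $F(-T)=F(T)$.

\begin{definition}
The system is of \textit{type I} if $D=TM$ and
\begin{equation}\label{chap}
F(T)=\Xi-\la\Xi,T\ra T
\end{equation}
for a vector field $\Xi$ whose dual one-form $\Xi^\flat$ is closed. It is of \textit{type II} if it is locally unimodular and not of type I. It is of \textit{type III} if it is not locally unimodular.
\end{definition}

In type I, the Riemannian density gives $\theta=-(n-1)\Xi^\flat$, so every system has exactly one type. Type I is the situation of Chaplygin's reducing multiplier. Where $\Xi=\grad\phi$, multiplying all velocities by $e^{-\phi}$ turns the motions into those of the unconstrained Lagrangian $\frac12e^{2\phi}\la v,v\ra-V$. Equivalently, \eqref{JM} describes the geodesics of $e^{2(\sigma+\phi)}\la\cdot,\cdot\ra$. Locally these are the $\phi$-simple systems of \cite{GM}, up to a totally skew-symmetric term in the bracket, which does not affect the motion.

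It follows that return maps to a transverse disc preserve a symplectic form in type I and, by \eqref{div}, a volume form in type II. To be exact, they do so up to a constant factor given by a period of the relevant closed form, and this factor is $1$ if $H^1(M,\R)=0$. Our main result says that there are no further restrictions. Let $\BB$ be the closed unit ball of $\R^d$.

\begin{theorem}[Trichotomy]\label{main}
Let $f:\BB\to\R^d$ be an orientation-preserving embedding which is
\begin{itemize}
\item symplectic, if the system is of type I;
\item volume-preserving, if it is of type II;
\item arbitrary, if it is of type III.
\end{itemize}
Let $\bar V<h$ be a potential, and let $k\ge1$ and $\delta>0$. Then there are a potential $V<h$, a ball $\BB'\supset\BB$ in $\R^d$, and an embedding $\psi$ of $\BB'$ in the energy level $h$ of $V$, transverse to the flow, such that:
\begin{itemize}
\item[(a)] $V-\bar V$ has compact support in a coordinate ball, and $|V-\bar V|<\delta$;
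\item[(b)] the first return map $R$ to $\psi(\BB')$ is defined on $\psi(\BB)$, and
\[
\|\psi^{-1}\circ R\circ\psi-f\|_{C^k(\BB)}<\delta .
\]
\end{itemize}
\end{theorem}

The proof occupies the next three sections.

\section{Controllability by transvections}

For a vector $b$ and a covector $\ell$, we write $b\otimes\ell$ for the map $z\mapsto\ell(z)b$. Consider finitely many curves $X_i(t)=b_i(t)\otimes\ell_i(t)$ of endomorphisms of a real vector space, defined on an open interval $I$ and satisfying
\begin{equation}\label{deg2}
\ell_i(b_i)=0,\qquad \ell_i'(b_i)\ne0\qquad\text{on }I .
\end{equation}
A \textit{control} $c$ is a collection of functions $c_i\in C_c^\infty(I)$. Let $\cE(c)$ be the final value of the solution of $g'=\sum_ic_iX_ig$ that starts at the identity.

\begin{theorem}\label{control}
Let $K$ be a closed connected linear group with Lie algebra $\fk$. Assume \eqref{deg2}, and assume that for every open interval $J\subset I$ the matrices $X_i(t)$, $t\in J$, generate $\fk$. Then every element of $K$ equals $\cE(c)$ for a control $c$ at which the differential of $\cE$ is surjective.
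\end{theorem}

\begin{proof}
For an open interval $J$, let $\cR(J)\subset K$ be the closure of the set of all $\cE(c)$ with $c$ supported in $J$. If $J_1,J_2\subset J$ and $J_1$ precedes $J_2$, then $\cR(J_2)\cR(J_1)\subset\cR(J)$.

Call a continuous curve $g:I\to K$ \textit{available} if $g(t)\in\cR(J)$ whenever $t\in J$. A continuous pointwise limit of available curves is available. So is a product of available curves, since $g_2(t)g_1(t)=\lim_{\delta\downarrow0}g_2(t+\delta)g_1(t)$. Let $\fh$ be the set of smooth curves $X:I\to\fk$ such that $\exp(cX)$ is available for every $c\in\R$. By the product formulas for sums and commutators, $\fh$ is a Lie algebra over $C^\infty(I)$. Concentrating controls near a point, we see that $X_i\in\fh$.

We shall use the following rule twice. Let $P(t)$ be a moving frame and put $\cA=-P^{-1}P'$, so that the coordinates of a constant vector satisfy $z'=\cA z$. Let $g_\delta$ be constant matrices such that $Pg_\delta^{\pm1}P^{-1}$ are available. Then
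\begin{equation}\label{rule}
\begin{gathered}
\text{if }\ \delta\,g_\delta\cA g_\delta^{-1}\to Y\ \text{ locally uniformly as }\delta\downarrow0,\\
\text{then }\ P\exp(Y)P^{-1}\ \text{ is available.}
\end{gathered}
\end{equation}
Indeed, for $t\in J$ and small $\delta$, the set $\cR(J)$ contains
\[
P(t+\delta)\big[g_\delta P(t+\delta)^{-1}P(t)g_\delta^{-1}\big]P(t)^{-1}.
\]
The matrix in brackets is the transfer matrix of $z'=g_\delta\cA g_\delta^{-1}z$ from $t$ to $t+\delta$, and it tends to $\exp Y(t)$.

Given a smooth splitting $\Pi(t)\oplus W(t)$ of our space with $\dim\Pi=2$, let $\fs(t)$ be $\fsl(\Pi(t))$, extended by zero on $W(t)$. We call $\fs$ a \textit{block} if all its smooth sections belong to $\fh$.

\smallskip
\textit{Step 1: each $X_i$ is a section of a block.} (Compare the treatment of the harmonic oscillator in \cite{AKP}.) Drop the index and rescale $b$ so that $\ell'(b)=1$, and hence $\ell(b')=-1$. Put $\Pi=\operatorname{span}(b,b')$ and $W=\ker\ell\cap\ker\ell'$. Choose a frame adapted to this splitting, with coordinates $(y,p,w)$ where $y=\ell(z)$ and $p=\ell'(z)$. Then $\exp(cX)$ adds $cy$ to $p$, and the first equation of $z'=\cA z$ is $y'=p$.

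Let $(1+\alpha)(1+\beta)=1$. Since $X^2=0$, $X'X=X$ and $X''X=2b'\otimes\ell+\ell''(b)X$, Taylor's formula gives
\[
\lim_{\delta\downarrow0}\Big(1+\frac\alpha\delta X(t+\delta)\Big)\Big(1+\frac\beta\delta X(t)\Big)
=1+\alpha\,b\otimes\ell'-\beta\,b'\otimes\ell+\frac{\alpha\beta}2\ell''(b)X .
\]
This available curve has the form $(y,p,w)\mapsto((1+\beta)y,(1+\alpha)p+\kappa(t)y,w)$. We remove $\kappa$ by means of $X$, and find that
\[
\Delta_\lambda(y,p,w)=(\lambda y,\lambda^{-1}p,w)
\]
is available for every $\lambda>0$. The $(y,p)$ entry of $\Delta_\lambda\cA\Delta_\lambda^{-1}$ is $\lambda^2$, and the other entries are $O(\lambda)$ as $\lambda\to\infty$. By \eqref{rule} with $\delta=\lambda^{-2}$, the matrix $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acting on $(y,p)$ is available. Its product with the available matrix $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ has order six, so $u^{-1}$ is available too. Now $u^{\pm1}$ and the lower unipotent matrices generate $SL(2,\R)$, which proves the claim.

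\smallskip
\textit{Step 2: differentiating a block.} Let $\fs$ be any block. In an adapted frame $P$, write $\cA=\cA_0+\cA_1$, where $\cA_0$ preserves $\Pi$ and $W$ and $\cA_1$ maps each into the other. Solving a linear differential equation, we can choose the frame so that $\cA_0$ is scalar on $\Pi$. Let $N\in\fsl(2,\R)$ be nilpotent, and let $g$ be $\pm(1+\lambda N)$ on $\Pi$ and the identity on $W$. Then
\[
g\cA g^{-1}=\cA_0\pm(\cA_1+\lambda[N,\cA_1]).
\]
Rule \eqref{rule}, with $\delta=c/\lambda$ and $c>0$, shows that
\[
(PNP^{-1})'=P[N,\cA_1]P^{-1}\in\fh .
\]
This derivative $Y$ is off-diagonal. Hence $Y=[H,[H,Y]]$, where $H$ is the section $\operatorname{diag}(1,-1)$ of $\fs$.

\smallskip
\textit{Step 3: density.} Let $\fl(t)$ be the sum of the spaces $\fs(t)$ over all blocks. For $X\in\fh$, the conjugate of a block by $\exp(cX)$ is a block, so $[X(t),\fl(t)]\subset\fl(t)$. In particular, $\fl(t)$ is a Lie algebra. It is spanned by the curves $PNP^{-1}$ of Step 2, whose derivatives $[H,[H,Y]]$ again lie in $\fl(t)$. On an interval where its dimension is maximal, $\fl(t)$ is therefore constant. By Step 1 and the hypothesis, it equals $\fk$ there. Since $K$ is connected, $\cR(I)=K$. The same argument applies to every subinterval.

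\smallskip
\textit{Step 4: exactness.} After left translation, the image of the differential of $\cE$ at $c$ is the span of the matrices $g(t)^{-1}X_i(t)g(t)$, $t\in I$. Split $I$ into two intervals $J_1$ and $J_2$, in this order. The $K$-conjugates of the $X_i(t)$, $t\in J_1$, span an ideal containing a generating set, so they span $\fk$. Choose a basis $k_j^{-1}X_{i_j}(t_j)k_j$ among them; after a perturbation, the $t_j$ are distinct. By Step 3, some control supported in $J_1$ has $g(t_j)$ close to $k_j$ for all $j$, and the differential is surjective at this control.

Thus the controls supported in $J_1$ at which the differential is surjective, for variations supported in $J_1$, reach a nonempty open set $O\subset K$. The controls supported in $J_2$ reach a dense set, which meets $kO^{-1}$ for each $k\in K$. Concatenation completes the proof.
\end{proof}

Let $\widehat{SL}(q)$ be the group of maps $(z,\zeta)\mapsto(gz,\zeta+\lambda(z))$ of $\R^q\times\R$, where $g\in SL(q,\R)$ and $\lambda$ is a linear form.

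\begin{lemma}\label{affine}
Let $q\ge2$. If a subalgebra of the Lie algebra of $\widehat{SL}(q)$ projects onto $\fsl(q,\R)$, and the images of its elements span $\R^{q+1}$, then it is the whole algebra.
\end{lemma}

\begin{proof}
The kernel of the projection is an invariant space of linear forms, so it is either zero or the space of all of them. If it is zero, the subalgebra is semisimple and the $\zeta$-axis has an invariant complement. All elements vanish on that axis, so their images lie in the complement, a contradiction.
\end{proof}

\section{The motion near a closed curve}

We first choose a coordinate ball $U\subset M$ over which $D$ is trivial. In type I it is arbitrary. In type II we take $U$ so that the system restricted to it is not of type I.

In type III we lift the sections $X$ of $D$ to the vector fields $X+\theta(X)\partial_\zeta$ on $M\times\R$. If the Lie algebra they generate had rank $n$ everywhere, it would span the graph of a closed one-form extending $\theta$. So we can take $U$ such that the lifts are bracket generating on $U\times\R$. The system is then of type III on every smaller ball.

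Write $\widehat U=U$ in types I and II, and $\widehat U=U\times\R$ in type III. Let $Y_1,\dots,Y_r$ be a basis of sections of $D$ over $U$, lifted in type III. A \textit{horizontal curve} in $\widehat U$ is a solution of $\dot q=\sum c_a(t)Y_a$. We call an arc of it \textit{regular} if the linearization of this control system is controllable on every subarc. The first part of the next proof is a standard genericity argument, cf. \cite{Co,So}.

\begin{lemma}\label{loop}
After shrinking $U$, which is unnecessary if the $Y_a$ span $T\widehat U$, the following holds. For every nonempty open set $\cO\subset S|_U$ there is a closed horizontal curve in $\widehat U$ whose projection $\gamma$ to $U$ is embedded, and which has a regular arc with unit tangents in $\cO$. Moreover, $\oint_\gamma\theta=0$.
\end{lemma}

\begin{proof}
On vector fields depending on the jet variables $c,c',\dots$, consider the operator
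\[
\mathcal DY=\sum_{j\ge0}c^{(j+1)}\cdot\frac{\partial Y}{\partial c^{(j)}}+\Big[\sum_ac_aY_a,Y\Big].
\]
If the vectors $\mathcal D^jY_a$ span the tangent space at a point of a horizontal curve, then the curve is regular near that point, by Kalman's criterion.

Choose an order $l$, a point and a jet for which the span $\mathcal M$ of the $\mathcal D^jY_a$, $j\le l$, has the greatest possible dimension. Nearby, $\mathcal M$ is a $\mathcal D$-invariant subbundle. Suppose that it depends only on $q,c,\dots,c^{(j)}$, and take a local basis with the same property. For $Y$ in this basis, $\mathcal DY$ is affine in $c^{(j+1)}$, so the derivatives $\partial Y/\partial c^{(j)}$ lie in $\mathcal M$. Hence $\mathcal M$ does not depend on $c^{(j)}$. By descending induction it depends only on $q$. It then contains the $Y_a$ and is invariant under bracketing with them, so it is the whole tangent bundle. We shrink $U$ so that the chosen jet satisfies Kalman's criterion at every point. As the criterion is polynomial in the jet, it holds at each point for an open dense set of jets.

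Start with a short arc which satisfies the criterion and has tangents in $\cO$, and close it up by Chow's theorem. Since $r\ge2$, an $L^1$-small change off the arc makes $c$ smooth, periodic and nowhere zero. By regularity and the inverse function theorem, a small smooth variation supported in the arc closes the curve again. Its projection is now immersed. So there is $\eta>0$ such that the projection of any $C^1$-close curve is injective on all intervals of length $2\eta$.

Next we make every interval of length $\eta$ contain a regular arc. Choose a sufficiently dense finite set of times. At each of them, choose a jet that satisfies the criterion and is close to the jet of $c$. Insert these jets by uniformly small changes of $c$, and close the curve as before. If the supports of the changes are short enough, the curve moves so little that the criterion holds at all the chosen times.

Take a finite-dimensional space of variations of $c$ which is sufficient for controllability on each of these finitely many regular arcs, and let the initial point vary too. Near our curve, the closed curves in this family form a manifold. If $t_1$ and $t_2$ are at distance at least $\eta$ on the circle, both intervals between them contain one of the regular arcs. So there is a closed infinitesimal variation which vanishes at $t_1$ and has any given value at $t_2$. Thus $\gamma(t_2)-\gamma(t_1)\in\R^n$ is a submersion in the parameters. Since $n>2$, Sard's theorem gives nearby parameters for which it vanishes for no such pair $(t_1,t_2)$.

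Finally, $\oint_\gamma\theta=0$ because $\theta$ is exact on $U$ in types I and II, and because the lift is closed in type III.
\end{proof}

The choice of $\cO$ matters only if $D=TM$ and the type is not I. Let $\nabla^SF$ be the covariant derivative of $F$ on the unit spheres; at $T$ it is an endomorphism of $T^\perp$. There are two cases.
\begin{itemize}
\item[(A)] The symmetric part of $\nabla^SF$ is not scalar at some point of $S|_U$. We let $\cO$ be the set of such points.
\item[(B)] Otherwise, $F$ is a conformal vector field on each unit sphere over $U$. These spheres have dimension at least two, so $F(T)=\Omega T+\Xi-\la\Xi,T\ra T$ with $\Omega$ skew-symmetric. As $F$ is even, $\Omega=0$. Thus \eqref{chap} holds, and $d\Xi^\flat\not\equiv0$ by the choice of $U$. We let $\cO$ be the set of $T$ with $d\Xi^\flat|_{T^\perp}\ne0$, which is nonempty because $n\ge3$.
\end{itemize}

Fix $\gamma$ as in Lemma \ref{loop}. Its length plays no role, and we take it to be $1$. Choose tubular coordinates $(t,x)\in\R/\Z\times\R^{n-1}$, with $t$ the arc length on $\gamma=\{x=0\}$, and let $I$, with closure in $(0,1)$, parametrize the regular arc. Choose an orthonormal basis $e_0,\dots,e_{r-1}$ of $D$ near $\gamma$, with $e_0=\dot\gamma$ on $\gamma$. If $D=TM$, we take Fermi coordinates over $I$, with $e_0$ proportional to $\partial_t$, and with $e_a=\partial_{x^a}$ on $\gamma$ for $a\ge1$.

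Unit vectors near $e_0$ are positive multiples of $e_0+\sum u^ae_a$. Thus $z=(x,u)\in\R^d$ are coordinates on the sections $t=\mathrm{const}$ of $S$. With $t$ as time, \eqref{JM} is an equation for $z$ whose right-hand side is affine in $d\sigma$. Let $B(t)$ be the matrix with columns $dx(e_a)$, $a\ge1$, at $\gamma(t)$. It is injective. At $z=0$ we have $\partial\dot x/\partial u=B$, and adding $\xi\cdot dx$ to $d\sigma$ adds $B^\top\xi$ to $\dot u$.

Let $\bar\sigma$ correspond to $\bar V$. Since $B^\top$ is onto, there is a vector $p(t)$, which we take of least norm, such that $z=0$ is a solution for $\bar\sigma+p(t)\cdot x$. Let $\dot z=A(t)z$ be the linearized equation and $\Phi_t$ its fundamental matrix. Now put
\begin{equation}\label{sigma}
\sigma=\bar\sigma+p(t)\cdot x+\ep^2s(t,x/\ep),
\end{equation}
where $s$ is polynomial in $x$ with coefficients in $C_c^\infty(I)$, and replace $z$ by $\ep z$. The rescaled equation extends smoothly to $\ep=0$, where it is
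\begin{equation}\label{model}
\dot z=A(t)z+\big(0,B(t)^\top\partial_xs(t,x)\big).
\end{equation}
If $s$ is a quadratic form in $x$, this is simply the linearization at $z=0$ of the system given by \eqref{sigma}.

For $\xi\in\R^{n-1}$, define
\[
b_\xi(t)=\Phi_t^{-1}(0,B^\top\xi),\qquad \ell_\xi(t)(z)=\xi\cdot x(\Phi_tz).
\]
For $s=c(t)(\xi\cdot x)^{j+1}/(j+1)$, replacing $z$ by $\Phi_tz$ turns \eqref{model} into
\begin{equation}\label{inter}
\dot z=c(t)\,\ell_\xi(z)^j\,b_\xi .
\end{equation}
We have $\ell_\xi(b_\xi)=0$ and $\ell_\xi'(b_\xi)=|B^\top\xi|^2$. After shrinking $I$, we can choose vectors $\xi_i$ with $B^\top\xi_i\ne0$ on $I$ whose squares span all quadratic forms. The curves $X_i=b_{\xi_i}\otimes\ell_{\xi_i}$ then satisfy \eqref{deg2}, and their span at time $t$ contains every $b_\xi(t)\otimes\ell_\xi(t)$.

In type III we also use the \textit{extended} linear system, obtained by adjoining the linearization $\dot\zeta=\vartheta(t)(z)$ of $\dot\zeta=\theta(\dot q)$. It defines $\hat b_\xi$ and $\widehat X_i$ in the same way, and \eqref{deg2} still holds.

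Regularity of the arc says that the linear equation for $x$, or for $(x,\zeta)$ in type III, is controllable by the input $u$ on every interval $J\subset I$. Since $B^\top$ is onto, $\dot u$ can be prescribed by an input $(0,B^\top\xi(t))$. Hence
\begin{equation}\label{span}
\text{the $b_\xi(t)$, $t\in J$, span $\R^d$; in type III, the $\hat b_\xi(t)$ span $\R^{d+1}$.}
\end{equation}

In type I, let $\omega$ be the symplectic form at $z=0$ on the section $t=0$, and put $K=Sp(\omega)$. This form depends only on the first jet of $\sigma$ along $\gamma$, so it is the same for all quadratic $s$. In types II and III, put $K=SL(d,\R)$. In all cases $\Phi_1\in K$; in the last two, this follows from \eqref{div} and $\oint_\gamma\theta=0$.

\begin{proposition}\label{group}
On every interval $J\subset I$, the $X_i(t)$ generate the Lie algebra $\fk$ of $K$. In type III, the $\widehat X_i(t)$ generate the Lie algebra of $\widehat{SL}(d)$.
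\end{proposition}

\begin{proof}
We first show that the generated algebra $\fk_J$ is irreducible. Let $W$ be an invariant subspace. For each $t\in J$ and each $\xi$, either $b_\xi(t)\in W$ or $\ell_\xi(t)|_W=0$. Both conditions are linear in $\xi$ and closed in $t$, so one of them holds for all $\xi$ on some subinterval. In the first case, $W=\R^d$ by \eqref{span}. In the second, the solutions starting in $W$ have $x=0$ on that subinterval. Then $Bu=0$ there, so $W=0$.

McLaughlin's theorem \cite{McL} states that an irreducible subgroup of $SL(d,\R)$ generated by groups of the form $\{1+c\,b\otimes\ell:c\in\R\}$, with $\ell(b)=0$, is either $SL(d,\R)$ or the group of a symplectic form. In type I we have $\fk_J\subset\fsp(\omega)$, so equality holds. In the other types we must exclude $\fk_J=\fsp(\omega')$ for any symplectic form $\omega'$. Recall that if $b\otimes\ell\in\fsp(\omega')$ and $b\ne0$, then $\ell$ is a multiple of $\omega'(b,\cdot)$.

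Suppose that $D\ne TM$. Choose $\xi$ with $B^\top\xi\ne0$ and $\eta\ne0$ with $B^\top\eta=0$, at some time in $J$. Then $\fk_J$ contains both $b_\xi\otimes\ell_\xi$ and $b_\xi\otimes\ell_{\xi+\eta}$. The two covectors are independent, so $\fk_J$ is not symplectic.

Suppose that $D=TM$. In Fermi coordinates, the linearized equation is
\[
\dot x=u,\qquad \dot u=C_0x+C_1u,
\]
where $C_1$ is $\nabla^SF$ at $\dot\gamma$ plus a scalar. Assume that $\fk_J=\fsp(\omega')$, and let $\omega_t$ be the transport of $\omega'$ by $\Phi_t$. For $t\in J$ and every $\xi$, the covector $\omega_t((0,\xi),\cdot)$ is proportional to $\xi\cdot x$. Therefore
\[
\omega_t(z_1,z_2)=\kappa(t)(u_1\cdot x_2-u_2\cdot x_1)+x_1\cdot\Gamma(t)x_2,
\]
with $\kappa\ne0$ and $\Gamma$ skew-symmetric. Its invariance under the flow gives
\begin{equation}\label{sympl}
\kappa'\,\mathrm{id}+\kappa C_1^\top+\Gamma=0,\qquad \Gamma'=\kappa(C_0-C_0^\top).
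\end{equation}
So the symmetric part of $C_1$ is scalar, which is impossible in case (A).

In case (B), $C_1$ is scalar, and \eqref{sympl} forces $\Gamma=0$ and $C_0=C_0^\top$. Choose a function $\phi$ near the arc with $\grad\phi=\Xi$ on the arc. Replacing $\Xi$ by $\grad\phi$ gives a system of type I with the same solution $z=0$ and the same $C_1$. By \eqref{sympl}, its matrix $C_0$ is symmetric as well. The difference of the two matrices is the normal part of $\nabla^0(\Xi-\grad\phi)$, whose antisymmetrization is $d\Xi^\flat|_{\dot\gamma^\perp}\ne0$. This is again a contradiction.

The last assertion follows from \eqref{span} and Lemma \ref{affine}.
\end{proof}

A \textit{shear} is a map $z\mapsto z+c\,\ell(z)^jb$ with $j\ge0$, $c\in\R$ and $0\ne b\otimes\ell\in\fk$. Note that $\ell(b)=0$. Let $\mathcal G$ be the group generated by $K$ and the shears.

\begin{proposition}\label{shears}
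Every element of $\mathcal G$ is a limit, in $C^k$ on any compact set, of time-one maps of equations \eqref{model}.
\end{proposition}

\begin{proof}
We work in the variables of \eqref{inter}. By Theorem \ref{control} and Proposition \ref{group}, every element of $K$ is produced by a quadratic $s$ supported in any given subinterval of $I$. Concentrating $c(t)$ in \eqref{inter} at a time $t_0$, we obtain in the limit the shears with $b=b_{\xi_1}(t_0)$ and $\ell=\ell_{\xi_1}(t_0)$. The group $K$ acts transitively on the lines spanned by the rank-one elements of $\fk$, so every shear is $K$-conjugate to one of these. Consecutive subintervals give arbitrary compositions. The remaining factor $\Phi_1$ belongs to $K$ and can be compensated.
\end{proof}

\section{The construction of return maps}

We begin with the standard reduction to polynomial vector fields. The embeddings $(f(\tau z)-f(0))/\tau$ join $f-f(0)$ to $Df(0)$, and the groups $Sp$, $SL$ and $GL^+$ are connected. Hence $f$ is isotopic to the inclusion through embeddings of its own class. The velocity field of the isotopy is defined on a moving ball, and it is Hamiltonian, divergence-free or arbitrary, according to the type. Extend its Hamiltonian, its potential $(d-2)$-form, or the field itself to $\R^d$, and approximate this by polynomials which are piecewise constant in time. We conclude that $f$ is a $C^k$-limit of finite compositions of flows of polynomial vector fields of the same class. In type I, a linear change of coordinates identifies $\omega$ with the standard form.

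Every polynomial Hamiltonian or divergence-free field is a finite sum of fields $c\,\ell(z)^jb$ generating shears of the corresponding kind \cite{An,Tu}. Indeed, in each degree such fields span a nonzero $K$-invariant subspace of an irreducible representation. By the product formula for the flow of a sum, in types I and II the map $f$ is a $C^k$-limit of elements of $\mathcal G$.

\begin{proof}[Proof of Theorem \ref{main} in types I and II]
By Proposition \ref{shears}, there is $s$ such that the time-one map of \eqref{model} is $\delta/2$-close to $f$ in $C^k(\BB)$. Choose $L$ so that the solutions starting in $\BB$ satisfy $|z|<L$ for $0\le t\le1$. Define $\sigma$ by \eqref{sigma}, with $\sigma-\bar\sigma$ multiplied by a cut-off which is $1$ for $|x|\le L\ep$ and $0$ for $|x|\ge2L\ep$. Then $V=h-\frac12e^{2\sigma}$ differs from $\bar V$ by $O(\ep)$, and only inside $U$. For $|z|\le L$, let $\psi(z)$ be the point $\ep z$ of the section $t=0$. As $\ep\to0$, the map $\psi^{-1}\circ R\circ\psi$ tends in $C^k(\BB)$ to the time-one map of \eqref{model}.
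\end{proof}

This construction cannot suffice in type III, since the maps defined by \eqref{model} have constant Jacobian. In one turn around $\gamma$, the Jacobian varies only by $O(\ep)$ across a tube of width $\ep$. We shall accumulate this variation along an embedded tube which makes of the order of $1/\ep$ turns. For the rest of this section the type is III.

Let $w_\sigma(z)\,dz$ be the flux of $Z_\sigma$ through the section $t=0$, relative to $\nu_\sigma$. It depends on $\sigma$ only through the factor $e^{(r-1)\sigma}$. By \eqref{div}, the transition map $R$ from $t=0$ to $t=1$ satisfies
\begin{equation}\label{jac}
\det DR(z)=\frac{w_\sigma(z)}{w_\sigma(R(z))}\exp\int\theta,
\end{equation}
where the integral is taken along the trajectory of $z$. Put $w(a)=w_{\bar\sigma}(a,0)$.

\begin{lemma}\label{arcs}
There is a smooth family of horizontal arcs $z_{a,a'}(t)=(x_{a,a'}(t),u_{a,a'}(t))$, $0\le t\le1$, defined for $a,a'$ near $0\in\R^{n-1}$, with $z_{0,0}=0$ and such that:
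\begin{itemize}
\item[(a)] $u_{a,a'}$ is supported in $I$, $x_{a,a'}(0)=a$ and $x_{a,a'}(1)=a'$;
\item[(b)] the integral of $\theta$ along the arc is $\log w(a')-\log w(a)$;
\item[(c)] $|x_{a,a}(t)-x_{\tilde a,\tilde a}(t)|\ge\kappa|a-\tilde a|$ for all $t$, with a constant $\kappa>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that there is a feedback $u=G(t)x$, supported in $I$, for which the linear equation for $(x,\zeta)$ has the identity as monodromy. A feedback $c(t)B^\top$ on a first part of $I$ makes the determinant of the monodromy equal to $1$, because $\operatorname{tr}BB^\top>0$.

Transport the rest of the problem to $t=0$ by the resulting flow. A further feedback of rank one in the direction $v(t)\in\R^{r-1}$ becomes $\hat b(t)\otimes\ell(t)$, where $\hat b$ is the transported input vector and $\ell$ is an arbitrary linear form in $x$. Let $b$ be the $x$-component of $\hat b$. On some subinterval there is a basis $v_i(t)$ for which each pair $b_i,b_i'$ is independent. For $r=2$ this holds because the $b(t)$ span $\R^{n-1}$ and $n-1\ge2$. For $r>2$ we obtain it by prescribing the $v_i'$ at one point.

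On a smaller interval, choose bases $\ell_{ij}$ of the annihilators of the $b_i$ with $\ell_{ij}(b_i')\ne0$. The curves $\hat b_i\otimes\ell_{ij}$ satisfy \eqref{deg2}. On any subinterval, the $\hat b_i(t)$ span $\R^n$ by regularity. In particular the $b_i(t)$ contain a basis of $\R^{n-1}$, and the span of the $b_i\otimes\ell_{ij}$ contains all the off-diagonal elementary matrices for that basis. By Lemma \ref{affine} and Theorem \ref{control}, we can reach every element of $\widehat{SL}(n-1)$. This proves the claim.

Let $\Psi(t)$ be the fundamental matrix of the $x$-equation with the feedback $G$. By regularity, there are $v^1,\dots,v^n\in C^\infty_c(I,\R^{r-1})$ whose effects as inputs on $(x(1),\zeta(1))$ form a basis. Consider the horizontal arc with
\[
x(0)=a,\qquad u(t)=G(t)\Psi(t)a+\sum_j\beta_jv^j(t).
\]
The implicit function theorem determines $\beta=\beta(a,a')$ so that (a) and (b) hold. For $a'=a$, the linearized conditions are satisfied by $\beta=0$. Hence $\partial_ax_{a,a}(t)=\Psi(t)$ at $a=0$. This matrix is invertible for all $t$, which gives (c).
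\end{proof}

Write $\alpha=(a,a')$. Along the arc $z_\alpha$ we use the analogue of \eqref{sigma},
\begin{equation}\label{sigmaa}
\sigma=\bar\sigma+p_\alpha(t)\cdot(x-x_\alpha(t))+\ep^2s\Big(t,\frac{x-x_\alpha(t)}\ep\Big),
\end{equation}
where $p_\alpha(t)$ is the vector of least norm that makes $z_\alpha$ a solution. In the variable $(z-z_\alpha(t))/\ep$, the equations depend smoothly on $(\alpha,\ep)$ and reduce to \eqref{model} at $(0,0)$. We call the rescaled transition map from $t=0$ to $t=1$ a \textit{turn}.

\begin{lemma}\label{slow}
There is a quadratic form $s=s_\alpha(t,x)$, depending smoothly on $\alpha$ near $0$, for which the turn is
\begin{equation}\label{euler}
z\longmapsto z+\ep\big(Y(z)+O(|\alpha|+\ep)\big),
\end{equation}
with all derivatives on compact sets. Here $Y$ is a fixed homogeneous quadratic vector field with $\dv Y\ne0$.
\end{lemma}

\begin{proof}
Fix a linear form $\lambda\ne0$. By Theorem \ref{control} and Proposition \ref{group}, there is a quadratic $s_0$ for which the monodromy of the extended linear system at $\alpha=0$ is $(z,\zeta)\mapsto(z,\zeta+\lambda(z))$, and at which the monodromy depends submersively on the control. By \eqref{jac} and Lemma \ref{arcs}(b), the linearized transition map along $z_\alpha$ has determinant $1$ for every $\alpha$ and every quadratic $s$. The implicit function theorem in $SL(d,\R)$ gives $s_\alpha$ for which this linear map is the identity.

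For quadratic $s$, the function \eqref{sigmaa} does not depend on $\ep$. Before rescaling, the transition map centred on $z_\alpha$ is thus $z+Y_\alpha(z)+O(|z|^3)$, with $Y_\alpha$ quadratic and smooth in $\alpha$. This gives \eqref{euler} with $Y=Y_0$. For $\alpha=0$, the quotient in \eqref{jac} is $1+O(|z|^2)$ and the integral is $\lambda(z)+O(|z|^2)$. Hence $\dv Y=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in type III]
For $g\in\mathcal G$, the polynomial field $g^*Y$ has divergence $\lambda\circ g$. Among these divergences are all nonzero linear forms $\lambda'$, and all polynomials $\lambda'+c\,\ell^j$ with $\ell$ independent of $\lambda'$. Every polynomial is a finite sum of these. So every polynomial vector field is a sum of fields $g^*Y$ and a divergence-free field. By the product formula, we may assume that on $\BB$
\[
f=g_m\circ\exp(\tau_mY)\circ g_{m-1}\circ\dots\circ\exp(\tau_1Y)\circ g_0,
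\]
with $m\ge1$, $g_j\in\mathcal G$ and $\tau_j>0$.

We replace each $g_j$ by one turn, with a function $s$ given by Proposition \ref{shears} and fixed from now on. We replace each $\exp(\tau_jY)$ by $\lfloor\tau_j/\ep\rfloor$ turns of the form \eqref{euler}. For small $\ep$, the total number $N$ of turns satisfies $N\ep\le\tau:=1+\sum\tau_j$, and $N\to\infty$ as $\ep\to0$.

By the convergence of Euler's method, applied also to the derivatives up to order $k$, the functions $s$ can be chosen so that there are constants $\varrho,\ep_0,L>0$ with the following property. If $\ep<\ep_0$, and the parameters $a,a'$ of all turns are arbitrary points of the ball of radius $\varrho$, then the composition is $\delta$-close to $f$ in $C^k(\BB)$, and the rescaled trajectories starting in $\BB$ stay in $|z|<L$.

It remains to choose the parameters so that all the turns come from a single function on $M$. Fix $\Lambda>8L\tau/\kappa$. Since $n-1\ge2$, the ball of radius $\varrho$ contains an embedded closed curve $a:\R/\Lambda\Z\to\R^{n-1}$ of unit speed. Put $\eta=\Lambda/N$ and $a_i=a(i\eta)$, and use $\alpha_i=(a_i,a_{i+1})$ for the $i$-th turn, $i\in\Z/N\Z$. We can write
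\[
x_{a,a'}(t)=x_{a,a}(t)+H(t,a,a')(a'-a)
\]
with $H$ smooth. For the fixed curve $a$, the function
\[
y\longmapsto H\big(t,a(y),a(y+\eta)\big)\big(a(y+\eta)-a(y)\big)
\]
has Lipschitz constant $O(\eta)$, uniformly in $t$. The curve $a$ is bi-Lipschitz onto its image, and $\min_{i\ne j}|a_i-a_j|=\eta(1+o(1))$. By Lemma \ref{arcs}(c), for small $\ep$, all $t\in[0,1]$ and $i\ne j$,
\[
|x_{\alpha_i}(t)-x_{\alpha_j}(t)|\ge(\kappa-O(\eta))\,|a_i-a_j|\ge\frac{\kappa\Lambda}{2N}>4L\ep .
\]
So the discs of radius $2L\ep$ about the $N$ arcs are disjoint at each time $t$.

Near $t=0$ and $t=1$ the arcs are integral curves of $e_0$, and $s$ vanishes. Hence consecutive arcs join smoothly, and so do the functions \eqref{sigmaa}. We obtain a single embedded closed tube carrying a smooth function $\sigma$. Cut off $\sigma-\bar\sigma$ between the radii $L\ep$ and $2L\ep$. The resulting potential differs from $\bar V$ by $O(\ep)$, and only inside $U$.

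For $|z|\le L$, let $\psi(z)$ be the point $(a_0,0)+\ep z$ of the section $t=0$. Trajectories starting in $\psi(\BB)$ remain in the inner tube, so they first return to the image of $\psi$ after exactly $N$ turns. Therefore $\psi^{-1}\circ R\circ\psi$ is the composition considered above.
\end{proof}

\section{Hamiltonization and attractors}

Let us call a system with a given potential \textit{Hamiltonizable at energy $h$} if, near that energy level in $D$, its vector field multiplied by some positive function is Hamiltonian for some Poisson tensor of rank at least four everywhere. The function, the tensor and the Hamiltonian may depend on the potential and on the velocities in any way.

A condition on the rank is needed to avoid trivial solutions. For $V=0$, the vector field $X$ of any system \eqref{EL} is Hamiltonian off the zero section for the rank-two Poisson tensor $\Delta\wedge X/\la v,v\ra$, where $\Delta$ is the Euler vector field.

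\begin{corollary}[Converse of Chaplygin's theorem]\label{ham}
Suppose that the system is not of type I. Then every potential $\bar V<h$ is a uniform limit of potentials for which the system is not Hamiltonizable at energy $h$, and for which this persists under $C^2$-small changes. This applies in particular whenever $D\ne TM$. If $H^1(M,\R)=0$, the system is Hamiltonizable at energy $h$ for all $V<h$ if and only if it is of type I.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $f=\operatorname{diag}(2,\dots,2,2^{1-d})$. Since $d\ge3$, we obtain a periodic orbit whose return map has multipliers $\lambda_i$ with $\lambda_i\lambda_j\ne1$ for all $i,j$. This persists under $C^2$-small changes of $V$. The multipliers of the orbit in $D$ are $1,1,\lambda_1,\dots,\lambda_d$, and a change of time does not alter them.

If the system were Hamiltonizable, the monodromy would act symplectically on the tangent space of the symplectic leaf through the orbit. This space has dimension at least four, so some $\lambda_i$ would be an eigenvalue on it. Then $\lambda_i^{-1}$ would be one too, a contradiction. Conversely, in type I with $\Xi=\grad\phi$, the change of time described in Section 3 works for every potential.
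\end{proof}

\begin{corollary}\label{attr}
In type III, every potential $\bar V<h$ is a uniform limit of potentials for which the flow at energy $h$ has a uniformly hyperbolic strange attractor, persistent under $C^2$-small changes. If $H^1(M,\R)=0$, then either $D$ is unimodular and the flow preserves a smooth volume for every potential, or such attractors occur for a uniformly dense set of potentials $V<h$.
\end{corollary}

\begin{proof}
There is an orientation-preserving diffeomorphism of $\R^2$ with a hyperbolic strange attractor \cite{Pl}. Let $f$ be its product with the contraction $y\mapsto y/2$ of $\R^{d-2}$, rescaled so that a trapping region lies inside $\BB$. Hyperbolic attractors are stable under $C^1$-small perturbations, so Theorem \ref{main} gives the first assertion. If $H^1(M,\R)=0$, local unimodularity is equivalent to unimodularity, and the second assertion follows from \eqref{div}.
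\end{proof}

\section{Examples}

\begin{example}[The Chaplygin sleigh]
Here $M=SE(2)$, and $D$ is spanned by the left-invariant fields $e_1$, the rotation about the knife edge, and $e_2$, the translation along it. This distribution is bracket generating, and $d=3$. In the notation of \cite[Example 6.1]{GLMM}, where $(a,b)$ is the position of the centre of mass,
\[
[e_1,e_2]_D=\frac{ma}{J+ma^2}\,(e_1+b\,e_2).
\]
For the Haar density, $\theta$ is left-invariant and $\theta(e_2)=-ma/(J+ma^2)$. A closed extension of $\theta$ would be left-invariant by uniqueness, so it would vanish on the derived algebra, which contains $e_2$. Hence the sleigh is of type III if $a\ne0$. If $a=0$, then $\theta=0$ and it is of type II.

Let $a\ne0$, $h>0$ and $\bar V=0$. Apply Theorem \ref{main} to a dense sequence of embeddings, with increasing accuracy. Left translations move the resulting tubes to a disjoint, locally finite family. Adding the potentials, we obtain a single smooth potential on $SE(2)$, as small as we like in the uniform norm, whose return maps at energy $h$ approximate in $C^\infty$ every orientation-preserving embedding of the three-dimensional ball in $\R^3$.
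\end{example}

\begin{example}[The snakeboard]
We take the part $|\phi|<\pi/2$ of $SE(2)\times T^2$, where $\phi$ is the angle of the wheels and $\psi$ that of the rotor. Let $l$ be the distance from the centre of the board to the wheels. Following \cite[Example 6.2]{GLMM}, $D$ is spanned by
\[
e_1=\partial_\psi,\qquad e_2=\partial_\phi,\qquad e_3=-2l\cos^2\phi\;E_1+\sin2\phi\;E_3,
\]
where $E_1$ and $E_3$ are the left-invariant forward translation and rotation. The fields $e_3$ and $[e_2,e_3]$ span the same plane as $E_1$ and $E_3$, the determinant being $-4l\cos^2\phi$. So $D$ is bracket generating, and $d=6$.

The $e_a$ preserve the coordinate density. Up to skew-symmetry, the only nonzero structure functions are $\mathcal C^1_{23}$ and $\mathcal C^3_{23}$, and they depend on $\phi$ alone. Thus $\theta=\mathcal C^3_{23}(\phi)\,d\phi$ is exact, and the snakeboard is of type II. It preserves a volume for every potential, and its return maps approximate every volume- and orientation-preserving embedding of the six-dimensional ball. By Corollary \ref{ham}, it is not Hamiltonizable for a uniformly dense set of potentials.
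\end{example}

\end{document}
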